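\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{convention}{Convention}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pa}{\partial}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of the sharp mass-volume inequality\\ on Einstein manifolds}
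\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g)$, $n\geq 4$, be a closed manifold with $\Ric=(n-1)g$, blown up at a point by the Green function of its conformal Laplacian. Assuming a Weyl vanishing condition when $n\geq 6$, Chen, Gan, Shi and Wu bounded the ADM mass of the blow-up sharply from below in terms of the volume of $M$, with an exact remainder, and extended the mass formula of Gursky and Malchiodi. We give short proofs of both theorems, the same in every dimension. The remainder formula follows by testing the Green functions of $M$ and of a spherical cap against one bounded function, so that no divergent energy occurs. The required local information comes from one linear integral equation for Jacobi fields.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

An end of a Riemannian $n$-manifold is asymptotically flat of order $\tau>0$ if it has coordinates $y$, ranging over the exterior of a ball, in which $g-\delta=O_2(|y|^{-\tau})$. Its ADM mass \cite{ADM} is
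\begin{equation}\label{def:mass}
m(g)=\frac{1}{|\Sp^{n-1}|}\lim_{t\to\infty}\int_{|y|=t}g^{jk}(\pa_k g_{ij}-\pa_i g_{jk})\,\nu^i\ud S .
\end{equation}
By a theorem of Bartnik \cite{Bartnik}, this number does not depend on the coordinates if $\tau>\frac{n-2}{2}$ and the scalar curvature is integrable.

Such ends arise from closed manifolds of positive scalar curvature. One multiplies the metric by $G^{4/(n-2)}$, where $G$ is a Green function of the conformal Laplacian, and obtains a scalar-flat metric whose mass is central to the Yamabe problem; see \cite{LP}. For Einstein $4$-manifolds, Viaclovsky \cite{Viaclovsky} read off this mass from the expansion of $G$ in normal coordinates. Gursky and Malchiodi \cite{GM} then expressed it as a sum of nonnegative terms.

\begin{convention}
In what follows $(M^n,g)$, $n\geq4$, is closed and connected, with $\Ric=(n-1)g$ and volume $V$. We fix $\pp\in M$ and set
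\[
r=\md_g(\cdot,\pp),\quad \lambda_n=\tfrac{n(n-2)}{4},\quad c_n=(n-2)|\Sp^{n-1}|,\quad L_g=-\Delta_g+\lambda_n .
\]
The Green function $G>0$ solves $L_gG=c_n\delta_\pp$. On $\widehat M=M\setminus\{\pp\}$ we put
\[
\varphi=G^{2/(n-2)},\qquad \hat g=\varphi^2g,\qquad F=\varphi^{-1}(1+|\hat\nabla\varphi|^2)-4 .
\]
Quantities with a hat are computed, and their norms taken, with $\hat g$. We write $u=O_j(r^a)$ if $|\pa^iu|=O(r^{a-i})$ for $0\le i\le j$, and similarly at infinity.
\end{convention}

\begin{theoremletter}[Gursky-Malchiodi]
If $n=4$, then $F\le0$ and
\[
8|\Sp^3|\,m(\hat g)=6(|\Sp^4|-V)+\int_{\widehat M}\Big(|\hat\nabla F|^2+2G^{-2}|\hat\nabla G|^2|\mathring{\hat\nabla}^2G|^2\Big)\ud\mu_{\hat g}.
\]
\end{theoremletter}

The bound $F\le 0$ is a counterpart of Colding's gradient estimate \cite{Colding}. Manea \cite{Manea} proved it in all dimensions under $\Ric\ge(n-1)g$, and Kim and Park \cite{KP} related its defect to the volume. Recently Chen, Gan, Shi and Wu \cite{CGSW} proved two theorems on the mass in higher dimensions, under the Weyl vanishing condition
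\begin{equation}\label{cond:Weyl}
\limsup_{x\to\pp}\,r(x)^{2-\lfloor\frac{n-2}{2}\rfloor}|W_g(x)|=0\qquad\text{if } n\geq6 .
\end{equation}
Nothing is required when $n=4,5$. Our purpose is to give simpler proofs of both. The first theorem is the following.

\begin{theorem}[Chen-Gan-Shi-Wu]\label{thm:formula}
Suppose that \eqref{cond:Weyl} holds. Then $F\le0$ and $\hat\Delta F\ge0$ on $\widehat M$, and
\begin{equation}\label{eq:formula}
8|\Sp^{n-1}|\,m(\hat g)=\int_{\widehat M}\Big(\varphi^{-1}\hat\Delta F+|\hat\nabla F|^2+2\varphi^{-2}|\hat\nabla\varphi|^2|\mathring{\hat\nabla}^2\varphi|^2\Big)\ud\mu_{\hat g}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:gap}
m(\hat g)\ge\alpha_n(|\Sn|-V),\qquad \alpha_n=\frac{n(n-1)}{2^{2n-4}|\Sp^{n-1}|}.
\end{equation}
\end{theorem}

For $n\geq5$ this $\alpha_n$ exceeds the constant of \cite{CGSW} by the factor $\frac{2(n-1)}{n+2}$.

\medskip

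The second theorem, which is the main one, compares $M$ with the spherical cap of the same volume. We keep the notation of \cite{CGSW}. Let
\[
V_n(t)=|\Sp^{n-1}|\int_0^t\sin^{n-1}s\ud s,\qquad V_\pp(t)=\Vol_g(B_t(\pp)),\qquad D=V_n-V_\pp ,
\]
and define the volume radius $\fR\in(0,\pi]$ by $V_n(\fR)=V$. The functions
\[
\sigma(t)=\big(2\sin\tfrac t2\big)^{2-n},\qquad \zeta(t)=\sigma(\pi-t)
\]
are the Green functions of $\Sn$ with poles at two antipodal points. Both solve
\begin{equation}\label{eq:ODE}
(\sin^{n-1}t\;u')'=\lambda_n\sin^{n-1}t\;u\qquad\text{on }(0,\pi).
\end{equation}
On $(0,\fR]$ set
\[
k_\fR=\cot^n(\fR/2),\qquad f_\fR=\sigma+k_\fR\zeta,\qquad e_\fR=(f_\fR')^2+\lambda_nf_\fR^2,
\]
where $f_\pi=\sigma$. Finally, on $M$ set
\[
F_\fR=f_\fR(\min\{r,\fR\}),\qquad w=G-F_\fR,\qquad E[u]=\int_M(|\nabla u|^2+\lambda_nu^2)\ud\mu_g .
\]

\begin{theorem}[Chen-Gan-Shi-Wu]\label{thm:main}
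Suppose that \eqref{cond:Weyl} holds. Then $w\in H^1(M,g)$, we have $D\geq0$ and $e_\fR'<0$ on $(0,\fR)$, and
\begin{equation}\label{eq:identity}
\frac{c_n}{4(n-1)}\Big(m(\hat g)-(n-1)2^{4-n}\cot^n\frac{\fR}{2}\Big)=E[w]-\int_0^\fR D(t)e_\fR'(t)\ud t .
\end{equation}
Consequently
\begin{equation}\label{eq:ineq}
m(\hat g)\ge(n-1)2^{4-n}\cot^n\frac{\fR}{2}\ge(n-1)2^{4-n}\cot^n\frac{\diam(M,g)}{2}.
\end{equation}
Each of the two inequalities is an equality exactly when $(M,g)$ is the round $\Sn$ or the round $\RP^n$.
\end{theorem}

The proof below differs from that of \cite{CGSW} in four places.
\begin{enumerate}[(1)]
\item There, \eqref{eq:identity} is obtained by comparing three divergent energies outside a small ball. This requires expanding boundary terms and finding decay rates for the volume and area deficits. We instead test the Green functions of $M$ and of the cap against the same bounded function. The two poles cancel exactly, and monotone convergence finishes the argument.
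\item The relation between the mass and the expansion of $G$ is proved once for all $n\geq4$. One linear integral equation replaces the Riccati iteration for $n\geq6$, the curvature parametrix and weighted regularity lemma for $n=5$, and the appeal to \cite{Viaclovsky} for $n=4$.
\item The equality case is settled by counting caps, without the Green functions of general spherical space forms.
\item The bound \eqref{eq:gap} is read off from \eqref{eq:ineq}, so its separate proof through auxiliary ODEs is not needed.
\end{enumerate}

Several ingredients are borrowed. The function $F_\fR$, the parametrix $\sigma(r)$ and the coordinates at infinity are those of \cite{CGSW}. The computation with $F$ is that of \cite{GM}, as extended in \cite{CGSW}. Transplanting a radial function from the ball of equal volume, continued by a constant, is Weinberger's device \cite{Weinberger}. A variational description of the constant term of a Green function was given by Hermann and Humbert \cite{HH}. For $\Ric\geq0$, Huang, Luo and Zhou \cite{HLZ} bound volume deficits by this constant term, using an expansion which they attribute to Huang and Xiong. No result of these papers is assumed here. Beyond standard Riemannian geometry, we use only interior elliptic estimates and Bishop's comparison theorem.

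Section \ref{sec:expansion} contains the expansion of $G$ and the computation of the mass. Section \ref{sec:formula} proves Theorem \ref{thm:formula} except for \eqref{eq:gap}. Section \ref{sec:ineq}, which is independent of Section \ref{sec:formula}, proves Theorem \ref{thm:main} and then \eqref{eq:gap}.

\medskip
\noindent\textbf{On the use of AI.} This note was written by an AI system, not by the authors of \cite{CGSW}.

\section{Green function expansion in all dimensions}\label{sec:expansion}

Put $\ell=\lfloor n/2\rfloor$, so that $2\ell\geq n-1$ and $\ell\le n-2$. Condition \eqref{cond:Weyl} says that $|W_g|=o(r^{\ell-3})$. As $W_g$ is smooth, Taylor's theorem gives
\begin{equation}\label{eq:Weyl}
|W_g|=O(r^{\ell-2}).
\end{equation}
For $n=4,5$ we have $\ell=2$, and \eqref{eq:Weyl} is automatic.

\begin{theorem}\label{thm:expansion}
If \eqref{cond:Weyl} holds, there is a constant $A$ such that, in normal coordinates at $\pp$,
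\begin{equation}\label{eq:G}
G=\sigma(r)+A+O_2(r^{1/2}).
\end{equation}
The metric $\hat g$ is asymptotically flat of order $\ell>\frac{n-2}{2}$, and $m(\hat g)=4(n-1)A$.
\end{theorem}

In normal coordinates, let $\bar g=\md r^2+\sin^2r\,g_{\Sp^{n-1}}$ be the round metric, and write $\md\mu_g=J\ud\mu_{\bar g}$. The Einstein condition makes the trace of $g-\bar g$ vanish to twice the order of the tensor itself.

\begin{lemma}\label{lem:Jacobi}
We have $g-\bar g=O_2(r^\ell)$, while $\tr_{\bar g}(g-\bar g)$ and $\log J$ are $O_2(r^{2\ell})$.
\end{lemma}

\begin{proof}
Along a unit speed geodesic $\gamma$ from $\pp$, choose a parallel orthonormal frame of $\dot\gamma^\perp$. Since $\Ric=(n-1)g$, the Jacobi operator is $I+\mathcal W$, where $\mathcal W=W_g(\cdot,\dot\gamma)\dot\gamma$ is trace-free. Let $Y$ be the matrix solution of
\[
Y''+Y=-\mathcal WY,\qquad Y(0)=0,\quad Y'(0)=I .
\]
Write $Y=\sin r\,(I+B)$, so that $B$ is bounded near $r=0$. Variation of constants gives
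\begin{equation}\label{eq:Duhamel}
B(r)=-\frac1{\sin r}\int_0^r\sin(r-t)\,\sin t\;\mathcal W(t)\big(I+B(t)\big)\ud t .
\end{equation}
By \eqref{eq:Weyl}, it follows that $B=O(r^\ell)$. Then $\tr\big(\mathcal W(I+B)\big)=\tr(\mathcal WB)=O(t^{2\ell-2})$, so the trace of \eqref{eq:Duhamel} gives $\tr B=O(r^{2\ell})$. Both bounds are uniform in $\gamma$.

By the Gauss lemma, $g-\bar g$ has no radial components. On the spheres $r=\mathrm{const}$, its matrix in a $\bar g$-orthonormal frame is $B+B^T+B^TB$. Also $J=\det(I+B)$. This proves the three estimates without derivatives. All three quantities are smooth in normal coordinates, so Taylor's theorem supplies the bounds on derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Near $\pp$ we have $\Delta_gr=(n-1)\cot r+\pa_r\log J$. Also $\sigma(r)=r^{2-n}+O_1(r^{4-n})$, so $L_g\sigma(r)$ has the same Dirac mass as $L_gG$. By \eqref{eq:ODE} and Lemma \ref{lem:Jacobi}, in the sense of distributions near $\pp$,
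\[
L_g\big(G-\sigma(r)\big)=\sigma'(r)\,\pa_r\log J=O_1(r^{2\ell-n})=O_1(r^{-1}).
\]
The right side is in $L^{2n/3}$. Interior regularity \cite[Chapter 9]{GT} gives $G-\sigma(r)\in W^{2,2n/3}\subset C^{0,1/2}$ near $\pp$. Let $A$ be the value of this function at $\pp$, and let $v=G-\sigma(r)-A$. Then $v=O(r^{1/2})$ and $L_gv=O_1(r^{-1})$. The interior Schauder estimate \cite[Chapter 6]{GT}, on the annuli $\{t/2<r<2t\}$ rescaled to unit size, gives $v=O_2(r^{1/2})$. This is \eqref{eq:G}.

To compute the mass, pass from normal coordinates $x=r\theta$ to stereographic coordinates $y=\rho\theta$, where $\rho=\frac12\cot\frac r2$. Then
\[
\sigma^{2/(n-2)}=\rho^2+\tfrac14,\qquad \sigma^{4/(n-2)}\bar g=\delta,\qquad \sigma^{4/(n-2)}g=\delta+h ,
\]
the last equation being the definition of $h$. Lemma \ref{lem:Jacobi}, the Gauss lemma and \eqref{eq:G} become
\begin{gather}
h=O_2(\rho^{-\ell}),\qquad \tr_\delta h=O_2(\rho^{-2\ell}),\qquad h_{ij}y^j=0,\label{eq:h}\\
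U:=G/\sigma=1+A\rho^{2-n}+O_2(\rho^{\frac32-n}).\label{eq:U}
\end{gather}
Therefore
\[
\hat g=U^{4/(n-2)}(\delta+h)=\delta+\frac{4A}{n-2}\rho^{2-n}\delta+h+O_2(\rho^{\frac32-n}),
\]
which is asymptotically flat of order $\ell$. Up to $O(\rho^{-2\ell-1})=O(\rho^{-n})$, the integrand of \eqref{def:mass} is the linear expression $\nu^i(\pa_j\hat g_{ij}-\pa_i\hat g_{jj})$ with $\nu=y/\rho$. The multiple of $\rho^{2-n}\delta$ contributes $4(n-1)A\rho^{1-n}$, and the error term contributes $O(\rho^{\frac12-n})$. By \eqref{eq:h}, the contribution of $h$ is
\[
\nu^i(\pa_jh_{ij}-\pa_ih_{jj})=-\rho^{-1}\tr_\delta h-\pa_\rho\tr_\delta h=O(\rho^{-n}).
\]
Hence $m(\hat g)=4(n-1)A$.
\end{proof}

\section{The Gursky-Malchiodi type mass formula}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}, except for \eqref{eq:gap}]
The Schouten tensor of $g=\varphi^{-2}\hat g$ is $\frac12g$. Its conformal transformation law therefore reads
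\begin{equation}\label{eq:Schouten}
\hat\nabla^2\varphi+\varphi\hat P=\tfrac12(F+4)\hat g .
\end{equation}
Since $\hat g$ is scalar-flat, its Schouten tensor $\hat P$ is trace-free and divergence-free. In particular $\mathring{\hat\nabla}^2\varphi=-\varphi\hat P$. Differentiating $\varphi(F+4)=1+|\hat\nabla\varphi|^2$ and using \eqref{eq:Schouten}, we find $\md F=-2\hat P(\hat\nabla\varphi,\cdot)$. Thus
\[
\hat\Delta F=2\varphi^{-1}|\mathring{\hat\nabla}^2\varphi|^2\geq0 ,
\]
and the integrand of \eqref{eq:formula} equals
\begin{equation}\label{eq:div}
(F+4)\hat\Delta F+|\hat\nabla F|^2=\mathrm{div}_{\hat g}\big((F+4)\hat\nabla F\big).
\end{equation}

At infinity, \eqref{eq:U} gives
\[
\varphi=(\rho^2+\tfrac14)U^{2/(n-2)}=\rho^2+\tfrac14+\tfrac{2A}{n-2}\rho^{4-n}+O_2(\rho^{\frac72-n}).
\]
Because $h$ has no radial components,
\[
|\hat\nabla\varphi|^2=U^{-4/(n-2)}\big((\pa_\rho\varphi)^2+O_1(\rho^{5-2n})\big)=4\rho^2-8A\rho^{4-n}+O_1(\rho^{\frac72-n}).
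\]
Substituting into $F=\varphi^{-1}(1+|\hat\nabla\varphi|^2-4\varphi)$ and using $m(\hat g)=4(n-1)A$, we obtain
\[
F=-\frac{2m(\hat g)}{n-2}\rho^{2-n}+O_1(\rho^{\frac32-n}).
\]
So $F$ is subharmonic and tends to zero at infinity, whence $F\le0$. Moreover, the flux of $(F+4)\hat\nabla F$ through $\{\rho=t\}$ tends to $8|\Sp^{n-1}|m(\hat g)$ as $t\to\infty$. Integrating the nonnegative function \eqref{eq:div} over $\widehat M$ gives \eqref{eq:formula}.
\end{proof}

\section{The mass-volume inequality and its equality case}\label{sec:ineq}

We use Bishop's theorem in the following form \cite[\S III.4]{Chavel}. If $\Ric\geq(n-1)g$, then $D$ is nondecreasing on $[0,\pi]$, with $D(0)=0$. If $D(t)=0$ for some $t\in(0,\pi]$, then $B_t(\pp)$ is isometric to a ball of radius $t$ in $\Sn$.

In this section we drop the subscript $\fR$ from $f$, $e$ and $k$. From $\sigma'=-\cot^n(t/2)\,\zeta'$ and $\sigma'(\pi)=0$ we get $f'(\fR)=0$. Thus $f$ is the Neumann Green function of the cap of radius $\fR$. Since $(\log\sigma)''>0$, we have $\sigma''>0$ and $\zeta''>0$, and so $f''>0$. It follows that
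\begin{equation}\label{eq:signs}
f'<0\quad\text{and}\quad e'=2f'(f''+\lambda_nf)<0\qquad\text{on }(0,\fR).
\end{equation}
We extend $f$ by the constant $f(\fR)$ for $t\ge\fR$, so that $F_\fR=f(r)$.

By \eqref{eq:G}, the function $w$ is continuous on $M$ and locally Lipschitz on $\widehat M$, with $|\nabla w|=O(r^{-1/2})$. Hence
\begin{equation}\label{eq:w}
w\in W^{1,n+1}(M)\subset H^1(M),\qquad w(\pp)=A-2^{2-n}k .
\end{equation}
The gradients of $G$ and $F_\fR$ are $O(r^{1-n})$, so these two functions lie in $W^{1,(n+1)/n}(M)$. The exponents $n+1$ and $(n+1)/n$ are conjugate, so the form
\[
\cQ(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle+\lambda_nuv\big)\ud\mu_g
\]
is a continuous pairing between these spaces. The equation $L_gG=c_n\delta_\pp$ now says that
\begin{equation}\label{eq:reproduce}
\cQ(G,u)=c_nu(\pp)\qquad\text{for all }u\in W^{1,n+1}(M).
\end{equation}
Indeed, this holds for smooth $u$, and both sides are continuous in $u$.

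\begin{lemma}\label{lem:key}
$\displaystyle \cQ(w,F_\fR)=-\int_0^\fR D(t)e'(t)\ud t$.
\end{lemma}

\begin{proof}
For $0<\ve<\fR$, let $f_\ve=\min\{f,f(\ve)\}$ and $e_\ve=f'f_\ve'+\lambda_nff_\ve$. We test both Green functions against $f_\ve$. On $M$ we use \eqref{eq:reproduce}, and on the cap we use \eqref{eq:ODE} and $f'(\fR)=0$. The results agree:
\[
\cQ(G,f_\ve(r))=c_nf(\ve)=|\Sp^{n-1}|\Big[\sin^{n-1}t\;f'f_\ve\Big]_{0}^{\fR}=\int_0^\fR e_\ve\ud V_n .
\]
Next, $|\nabla r|=1$ almost everywhere, and $e_\ve=e(\fR)$ on $[\fR,\infty)$. The set $\{r\geq\fR\}$ has volume $V-V_\pp(\fR)=D(\fR)$. Therefore
\[
\cQ(F_\fR,f_\ve(r))=\int_Me_\ve(r)\ud\mu_g=\int_0^\fR e_\ve\ud V_\pp+e(\fR)D(\fR).
\]
Subtracting gives
\[
\cQ(w,f_\ve(r))=\int_0^\fR\big(e_\ve-e(\fR)\big)\ud D .
\]
Let $\ve\searrow0$. The left side tends to $\cQ(w,F_\fR)$, because $f_\ve(r)\to F_\fR$ in $W^{1,(n+1)/n}$. On the right, $\md D$ is a nonnegative measure and $0\le e_\ve-e(\fR)\nearrow e-e(\fR)$. By monotone convergence and Tonelli's theorem, the limit is
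\[
\int_0^\fR\int_s^\fR(-e'(t))\ud t\ud D(s)=-\int_0^\fR D(t)e'(t)\ud t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u=w$ in \eqref{eq:reproduce} and write $G=w+F_\fR$. By \eqref{eq:w} and Lemma \ref{lem:key},
\[
c_n(A-2^{2-n}k)=\cQ(G,w)=E[w]+\cQ(F_\fR,w)=E[w]-\int_0^\fR D(t)e'(t)\ud t .
\]
Since $m(\hat g)=4(n-1)A$, this is \eqref{eq:identity}. The first inequality in \eqref{eq:ineq} follows from $D\geq0$ and \eqref{eq:signs}. For the second, let $d=\diam(M,g)\le\pi$. Then $V=V_\pp(d)\le V_n(d)$, so $\fR\le d$.

Suppose that one of the two inequalities is an equality. If it is the first, then $D=0$ on $(0,\fR)$ by \eqref{eq:identity}. If it is the second, then $\fR=d$. In both cases
\[
V_\pp(\fR)=V_n(\fR)=V .
\]
So $B_\fR(\pp)$ is dense in $M$, and it has constant curvature $1$ by Bishop's theorem. Hence $M=\Sn/\Gamma$ for a finite group $\Gamma\subset O(n+1)$ acting freely.

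The preimage of $B_\fR(\pp)$ in $\Sn$ has full measure. It is a union of $|\Gamma|$ open caps of radius $\fR$, whose volumes add up to $|\Gamma|V=|\Sn|$. These caps are therefore disjoint, and their closures cover $\Sn$. Assume that $\Gamma$ is nontrivial, so that $\fR\le\pi/2$. The boundary of one cap is an infinite set covered by the finitely many other closed caps. If $\fR<\pi/2$, each of those meets it in at most one point, which is impossible. So $\fR=\pi/2$ and $|\Gamma|=2$. The only orthogonal involution acting freely on $\Sn$ is $-I$, and thus $M=\RP^n$.

Conversely, on $\Sn$ we have $\fR=d=\pi$ and $G=\sigma(r)$, so $A=0$. On $\RP^n$ we have $\fR=d=\pi/2$ and $G=\sigma(r)+\zeta(r)$, so $A=2^{2-n}$. In both cases \eqref{eq:ineq} consists of equalities.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gap}]
As in the proof of \cite[Corollary 1]{CGSW}, substitute $z=\cot(s/2)$ in the volume of the complementary cap:
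\[
|\Sn|-V=|\Sp^{n-1}|\int_\fR^\pi\sin^{n-1}s\ud s=2^n|\Sp^{n-1}|\int_0^{\cot(\fR/2)}\frac{z^{n-1}\ud z}{(1+z^2)^n}\le\frac{2^n|\Sp^{n-1}|}{n}\cot^n\frac\fR2 .
\]
Together with \eqref{eq:ineq}, this gives \eqref{eq:gap} and completes the proof of Theorem \ref{thm:formula}.
\end{proof}

\begin{remark}
The two applications in \cite{CGSW}, the mass gap and the blow-up of the mass under volume collapse, are deduced there from \eqref{eq:ineq}. Those deductions apply unchanged.
\end{remark}

\end{document}
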